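\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\lperp}{{}^{\perp_1}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\modu}{mod}

\title{Weak cotorsion and $\tau$-tilting from one pushout lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

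\begin{document}

\begin{abstract}
We give a short proof of the bijection of Buan and Zhou between support
$\tau$-tilting modules and left weak cotorsion-torsion triples. Both
approximation sequences come from one elementary lemma, a pushout form of
Wakamatsu's lemma, which applies to every covariantly finite subcategory
closed under extensions.
\end{abstract}

\maketitle

\section*{Introduction and main results}

We reprove a theorem of Buan and Zhou \cite{BZ}, which describes the support
$\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR} in terms of
\emph{left weak cotorsion pairs}. Such a pair requires two exact sequences for
each module. Our point is that the two are instances of one construction, the
pushout of a minimal left approximation along a map to a projective module,
and that one splitting argument deals with both.

The proof in \cite{BZ} goes through co-$t$-structures, silting complexes and
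cotorsion pairs in two-term categories, building on work of Pauksztello and
Zvonareva \cite{PZ}. It quotes the tilting case from Bauer, Botnan, Oppermann
and Steen \cite{BBOS}. The most elementary later proof we know, and the one
closest to ours, is that of Asadollahi, Sadeghi and Treffinger \cite{AST}, who
work in abelian categories. For modules it has three stages. Support
$\tau$-tilting modules are characterized by approximation sequences
$P\to T^0\to T^1\to 0$ of the projectives \cite[Proposition~2.14]{J}. The
resulting support $\tau$-tilting subcategories are put in bijection with
$\tau$-cotorsion torsion triples. Finally, by taking pushouts of these
sequences, the latter triples are identified with those of \cite{BZ}. For
further versions of the bijection, see \cite{HNW,LPZ,PZZ,ZW}.

The proof below needs neither the characterization nor the two intermediate
notions. Its construction of the weak cotorsion pair makes no use of $\tau$,
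of Ext-projective generators, or even of closure under factor modules. The
ideas behind it are classical, due to Wakamatsu \cite{W}, Salce \cite{S} and
Auslander and Reiten \cite{AR}, and we describe our debt to them in
Section~\ref{sec:pushout}.

We fix some notation. Throughout, $A$ is a finite dimensional algebra over a
field $k$, and modules belong to the category $\modu A$ of finite dimensional
left modules. Subcategories are full, and closed under isomorphisms and direct
summands. We write $\add T$ for the direct summands, and $\Gen T$ for the
factor modules, of the modules $T^n$. For a subcategory or a module $\X$, put
\[
\X^\perp=\{M\mid \Hom(\X,M)=0\},\qquad \lperp\X=\{M\mid \Ext^1(M,\X)=0\}.
\]
A \emph{left $\X$-approximation} of $M$ is a map $M\to X$ with $X\in\X$,
through which all maps from $M$ to objects of $\X$ factor. If every module has
one, then $\X$ is \emph{covariantly finite}. If every module also has a right
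$\X$-approximation, defined dually, then $\X$ is \emph{functorially finite}.

A \emph{torsion class} is a subcategory $\T$ containing $0$ and closed under
factor modules and extensions, and the \emph{torsion pairs} are the
corresponding pairs $(\T,\T^\perp)$. Each module $M$ has a largest submodule
$tM$ in $\T$, and $M/tM\in\T^\perp$. The inclusion $tM\to M$ is a right
$\T$-approximation, so a covariantly finite torsion class is functorially
finite.

Apart from textbook module theory, the only result we quote is the following.
It is also the starting point of \cite{BZ}, and it is all we need to know
about support $\tau$-tilting modules. In all bijections, modules are taken up
to isomorphism.

\begin{theorem}[{\cite[Theorem~2.7 and Proposition~2.2(b)]{AIR}}]\label{thm:air}
\leavevmode
\begin{enumerate}
\item[(a)] Basic support $\tau$-tilting modules correspond bijectively to
functorially finite torsion classes, by $T\mapsto\T=\Gen T$. The module $T$ is
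recovered from the equality $\add T=(\lperp\T)\cap\T$.
\item[(b)] The tilting modules are the faithful support $\tau$-tilting modules.
\end{enumerate}
\end{theorem}

\begin{definition}[\cite{BZ}]\label{def:lw}
Two subcategories $\C$ and $\T$ with $\Ext^1(\C,\T)=0$ form a \emph{left weak
cotorsion pair}, or \emph{lw-cotorsion pair}, when each module $M$ admits
\begin{enumerate}
\item[(R)] a surjective right $\C$-approximation $f_M\colon X_M\to M$ with
kernel in $\T$, and
\item[(L)] a left $\T$-approximation $g^M\colon M\to Y^M$ with cokernel in $\C$.
\end{enumerate}
They form a \emph{cotorsion pair} when, moreover, all the $g^M$ can be taken
injective. An \emph{(lw-)cotorsion-torsion triple} $(\C,\T,\F)$ consists of an
(lw-)cotorsion pair $(\C,\T)$ and a torsion pair $(\T,\F)$.
\end{definition}

These are the two main theorems of Buan and Zhou.

\begin{theorem}[{\cite[Theorem~0.3]{BZ}}]\label{thm:pair}
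Each support $\tau$-tilting module $T$ yields an lw-cotorsion pair
$(\lperp\Gen T,\Gen T)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~0.4]{BZ}}]\label{thm:main}
Basic support $\tau$-tilting modules correspond bijectively to
lw-cotorsion-torsion triples, by
\[
T\mapsto(\C,\T,\F)=(\lperp\Gen T,\ \Gen T,\ T^\perp).
\]
The module $T$ is recovered from the equality $\add T=\C\cap\T$. Under this
bijection, the tilting modules correspond exactly to the cotorsion-torsion
triples.
\end{theorem}

We also give a direct proof of the accompanying equivalence, which is obtained
in \cite{BZ} from a Brenner-Butler theorem proved with differential graded
algebras. The quotients are by the ideals of maps factoring through the
indicated subcategories.

\begin{corollary}[{\cite[Corollaries~0.5 and~0.6]{BZ}}]\label{cor:equiv}
If $(\C,\T,\F)$ is an lw-cotorsion-torsion triple, then $X\mapsto X/tX$
induces an equivalence $\C/(\C\cap\T)\simeq\F$. In particular,
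$(\lperp\Gen T)/\add T\simeq T^\perp$ whenever $T$ is support $\tau$-tilting.
\end{corollary}

Section~\ref{sec:pushout} contains the pushout lemma and the construction of
lw-cotorsion pairs. The results above are deduced in Section~\ref{sec:main}.

\section{Pushouts of minimal approximations}\label{sec:pushout}

The case $P=0$ of the lemma in this section is Wakamatsu's lemma \cite{W}, and
our proof is the usual proof of that lemma with a projective module carried
along. Pushing out a syzygy sequence to obtain (R) is the device of Salce
\cite{S}. The existence of (R) can also be extracted from
\cite[Section~1]{AR}, where it rests on a separate argument about finitely
generated Ext functors. So we claim no novelty for the two sequences
themselves. What we add is their common proof, and the observation that it
replaces the machinery of \cite{BZ}.

In this section $\T$ is a covariantly finite subcategory which is closed under
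extensions.

A left $\T$-approximation $g\colon K\to Y$ is \emph{minimal} if every
endomorphism $h$ of $Y$ with $hg=g$ is invertible. Any left
$\T$-approximation of $K$ with $\dim Y$ least possible is minimal. Indeed, if
$hg=g$, then $g(K)\subseteq h^n(Y)$ for all $n$. For large $n$, Fitting's lemma
makes $h^n(Y)$ a direct summand of $Y$, so $K\to h^n(Y)$ is again a left
$\T$-approximation. Hence $h^n(Y)=Y$, and $h$ is invertible.

\begin{lemma}\label{lem:pushout}
Consider a pushout square
\[
\begin{CD}
K @>{u}>> P\\
@V{g}VV @VV{j}V\\
Y @>{i}>> X
\end{CD}
\]
in which $g$ is a minimal left $\T$-approximation and $P$ is projective. Then
$X\in\lperp\T$.
\end{lemma}

\begin{proof}
Let $e\colon E\to X$ be a surjection with kernel in $\T$. We must show that it
splits. As $P$ is projective, there is $j'\colon P\to E$ with $ej'=j$. The
module
\[
Z=\{(y,z)\in Y\oplus E\mid i(y)=e(z)\}
\]
is an extension of $Y$ by $\Ker e$, so it lies in $\T$. Since $ig=ju=ej'u$, we
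have a map $(g,j'u)\colon K\to Z$, and this map factors through $g$. Thus there
are $h\colon Y\to Y$ and $i'\colon Y\to E$ with
\[
ih=ei',\qquad hg=g,\qquad i'g=j'u.
\]
By minimality $h$ is invertible, and $(i'h^{-1})g=i'g=j'u$. The pushout
property now gives $s\colon X\to E$ with $si=i'h^{-1}$ and $sj=j'$. Then
$esi=i$ and $esj=j$, so $es=1_X$.
\end{proof}

\begin{proposition}\label{prop:lw}
The pair $(\lperp\T,\T)$ is an lw-cotorsion pair.
\end{proposition}

\begin{proof}
Let $M$ be a module. For (L), take a minimal left $\T$-approximation $g^M$ of
$M$. Its cokernel is its pushout along $M\to 0$, and so lies in $\lperp\T$ by
Lemma~\ref{lem:pushout}.

For (R), take an exact sequence $0\to K\to P\to M\to 0$ with $P$ projective,
and push it out along a minimal left $\T$-approximation $K\to Y$. The result is
an exact sequence
\[
0\to Y\to X\to M\to 0,
\]
where $X\in\lperp\T$ by Lemma~\ref{lem:pushout}. Every map $C\to M$ with
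$C\in\lperp\T$ lifts to $X$, because $\Ext^1(C,Y)=0$.
\end{proof}

The rest of this section is commentary, and is not used in the proofs.

\begin{example}
In Salce's setting the map $g$ is injective, and $X$ lies in $\lperp\T$
because it is an extension of $\Coker g$ by $P$. In general $P$ must be
replaced here by $j(P)$, and that reasoning breaks down. Let $A$ be given by
the quiver with arrows $\alpha\colon 1\to 2$, $\beta\colon 2\to 3$ and
$\gamma\colon 4\to 2$, and the relation $\beta\alpha=0$. Write $P_v$ and $S_v$
for the indecomposable projective and the simple module at $v$. Then
$T=P_1\oplus S_1\oplus S_3$ is support $\tau$-tilting, with
$\T=\Gen T=\add T$. For $M=S_4$ we may take $P=P_4$ and $K=P_2$, and $g$ is a
nonzero map $P_2\to P_1$. Its kernel is $S_3$, so $j(P)\cong P_4/S_3$. This
module is not in $\lperp\T$, since $S_3\in\T$ and $P_4$ is indecomposable.
\end{example}

\begin{remark}
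The proof of Lemma~\ref{lem:pushout} amounts to showing that $g$ has the left
lifting property with respect to surjections with kernel in $\T$. Ebrahimi,
Hafezi and Wei impose this property as an extra condition on an lw-cotorsion
pair in order to build model structures, and verify it for the pairs of Buan
and Zhou \cite[Definition~3.6 and Proposition~4.4]{EHW}. Here it is what
produces the pair.
\end{remark}

\section{Cotorsion-torsion triples and proofs of the main results}\label{sec:main}

We now specialize to torsion classes.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Removing repeated summands of $T$ does not change $\Gen T$. So $\Gen T$ is
covariantly finite and closed under extensions by Theorem~\ref{thm:air}(a),
and Proposition~\ref{prop:lw} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\C,\T,\F)$ be an lw-cotorsion-torsion triple. Then $\F=\T^\perp$, and
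the torsion class $\T$ is functorially finite by (L). We have
$\C\subseteq\lperp\T$ by definition. If $M\in\lperp\T$, then the surjection
$f_M$ in (R) splits, so $M\in\C$. Hence $\C=\lperp\T$. Together with
Proposition~\ref{prop:lw}, this shows that the lw-cotorsion-torsion triples are
exactly the triples $(\lperp\T,\T,\T^\perp)$ with $\T$ a functorially finite
torsion class. Since $(\Gen T)^\perp=T^\perp$, Theorem~\ref{thm:air}(a) gives
both the bijection and the equality $\add T=\C\cap\T$.

By Theorem~\ref{thm:air}(b), it remains to see that $T$ is faithful if and
only if all the $g^M$ can be taken injective. If $g^A$ is injective, then $A$
embeds in a module in $\Gen T$, so the annihilator of $T$ is zero. Conversely,
if $T$ is faithful, then $A$ embeds in some $T^n$. Any module $M=A^m/L$ then
embeds in $T^{nm}/L\in\Gen T$. This embedding factors through $g^M$, so $g^M$
is injective.
\end{proof}

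\begin{remark}
The splitting argument for $\C=\lperp\T$ is the standard one, also used in
\cite[Lemma~4.1]{BZ}. It needs the convention that $\C$ is closed under direct
summands, which is tacit there. Without this convention, the free modules and
the projective modules would both form an lw-cotorsion pair with $\modu A$.
\end{remark}

For the equivalence we follow the pattern of \cite{BBOS}, where it is proved
for cotorsion-torsion triples. Condition (L) plays no role, so it does not
matter whether $g^M$ is injective.

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The additive functor $\C\to\F$ given by $X\mapsto X/tX$ vanishes on
$\C\cap\T$, and so induces a functor $\C/(\C\cap\T)\to\F$.

This functor is dense. For $F\in\F$ we have $\Ker f_F\subseteq tX_F$ because
$\Ker f_F\in\T$, and $tX_F\subseteq\Ker f_F$ because $\Hom(\T,F)=0$. Hence
$F\cong X_F/tX_F$.

It is full. Given $X,X'\in\C$ and a map $X/tX\to X'/tX'$, the composite
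$X\to X'/tX'$ lifts to $X'$, since $\Ext^1(X,tX')=0$.

It is faithful. A map $X\to X'$ in $\C$ which induces zero has its image in
$N=tX'$, and so factors through the right $\C$-approximation $X_N\to N$. The
module $X_N$ is an extension of $N\in\T$ by $\Ker f_N\in\T$, and therefore lies
in $\C\cap\T$.

The last assertion of the corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
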